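\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Connections and the mean value property]{The canonical connection and the
Quillen connection via the mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas and Hurtubise proved the equality of two isomorphisms from the moduli space of
holomorphic connections on stable bundles over a compact Riemann surface to the space of
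connections on the theta bundle. One isomorphism matches the unitary connection with the
Quillen connection. The other matches the connection given by the Szeg\H{o} kernel with the
trivialization of the theta bundle off the theta divisor. We give a short proof of their
theorem, using neither the global geometry of the moduli space nor heat kernel asymptotics.
By finite propagation speed, the zeta regularization in Quillen's metric can be replaced by an
average over hyperbolic discs of a fixed radius, and the average of the Szeg\H{o} kernel is
its constant Laurent coefficient.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $X$ is a compact connected Riemann surface of genus $g\geq 2$, equipped with a
theta characteristic $K_X^{1/2}$. We write $\cM$ for the moduli space of stable bundles on $X$
of degree zero and rank $r\geq 1$. The condition $H^0(X,\,E\otimes K_X^{1/2})\neq 0$ cuts out
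the theta divisor $D_\Theta\subset\cM$. Put $\Theta={\mathcal O}_{\cM}(D_\Theta)$ and
$\cM^0=\cM\setminus D_\Theta$.

We consider two holomorphic $T^*\cM$--torsors. The first, $\cC$, parametrizes the bundles in
$\cM$ together with a holomorphic connection. The second, $\Conn(\Theta)$, has the holomorphic
connections on $\Theta$ as its local sections. Each has a distinguished $C^\infty$ section,
$$
\psi_U\,:\,\cM\,\longrightarrow\,\cC,\qquad \psi_Q\,:\,\cM\,\longrightarrow\,\Conn(\Theta),
$$
given respectively by the flat unitary connection \cite{NS} and by the Chern connection of the
Quillen metric \cite{Qu}. Each also has a distinguished holomorphic section over $\cM^0$,
$$
\phi\,:\,\cM^0\,\longrightarrow\,\cC,\qquad \tau\,:\,\cM^0\,\longrightarrow\,\Conn(\Theta).
$$
Here $\phi(E)$ is the canonical connection obtained from the Szeg\H{o} kernel of $E$ (see
Section \ref{se2.2}), and $\tau$ is the connection that makes the canonical section of
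$\Theta$ flat. Define a $C^\infty$ isomorphism $F:\cC\longrightarrow\Conn(\Theta)$ and a
holomorphic isomorphism $G:\cC\vert_{\cM^0}\longrightarrow\Conn(\Theta)\vert_{\cM^0}$ by
\begin{equation}\label{FG}
F(\psi_U(E)+v)\,=\,\psi_Q(E)+2r\cdot v,\qquad G(\phi(E)+v)\,=\,\tau(E)+2r\cdot v,
\end{equation}
for $v\in H^0(X,\,\End(E)\otimes K_X)=T^*_E\cM$.

The factor $2r$ presupposes a choice of the constant $\kappa\neq 0$ in the Serre duality
pairing
\begin{equation}\label{pair}
\langle v,\,a\rangle\,=\,\kappa\int_X\tr(a\wedge v),\qquad a\,\in\, H^1(X,\,\End(E))\,=\,T_E\cM .
\end{equation}
This constant is left implicit in \cite{BH2}, where $F$ is a holomorphic map. We will see that
$F$ is holomorphic for exactly one value, namely $\kappa=(4\pi r\sqrt{-1})^{-1}$, and we adopt
that value.

The question whether $F$ and $G$ agree was raised by Biswas and Hurtubise in \cite{BH1}, and
they answered it in \cite[Theorem 1.1]{BH2}. Our aim is a short proof of their result (see
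Theorem \ref{thm2}):

\begin{theorem}\label{thm0}
The isomorphism $G$ is the restriction of $F$ to $\cC\vert_{\cM^0}$. In particular, $F$ is
holomorphic, and $G$ extends to a holomorphic isomorphism over all of $\cM$.
\end{theorem}

As in \cite{BH2}, it follows that $F$ depends holomorphically on $X$ (see Corollary
\ref{cor1}).

The proof in \cite{BH2} is global. It starts from the holomorphicity of $F$, which rests on
two curvature computations (see \cite{BH1}). The $1$--form $F-G$ is shown to have at most a
simple pole along $D_\Theta$. The Hecke correspondence and a theorem of Beauville, Narasimhan
and Ramanan \cite{BNR} then show that this form comes from the Jacobian, and the involution
$E\longmapsto E^*$ forces it to vanish. Related global arguments were used earlier by Ben-Zvi
and Biswas \cite{BB} to match $\phi$ with $\tau$ algebraically, and later in \cite{BH3} for
bundles of fixed determinant; these two papers exclude the case $g=r=2$.

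We work instead at a single point $E\in\cM^0$. Let $D$ be the Dolbeault operator of
$E\otimes K_X^{1/2}$, and let $a$ be a tangent vector at $E$. The proof consists of the two
equalities
\begin{equation}\label{chain}
(\psi_Q-\tau)(a)\,=\,\Tr(PD^{-1}a)\,=\,
-\frac{1}{2\pi\sqrt{-1}}\int_X\tr\big(a\wedge(\phi(E)-\psi_U(E))\big).
\end{equation}
The operator $P$ is a function of $D^*D$, and at the same time it is a rotation invariant
average over small discs (Lemma \ref{lem1}). The first description gives the first equality,
through a Mellin transform. The second description gives the second equality, through the mean
value property of holomorphic functions.

The equality of the outer terms of \eqref{chain} is in substance not new. On the way to his
curvature formula, Quillen \cite{Qu} expressed the variation of $\log\det D^*D$ through the
finite part of the kernel of $D^{-1}$ on the diagonal. Formulas of this type for unitary flat
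bundles are due to Zograf and Takhtajan \cite{ZT} and to Fay \cite{Fa}, and their analogy with
the algebraic picture is pointed out in \cite{BB}. We do not use these results. Our contribution
is to reduce Theorem \ref{thm0} to such a formula, and to prove the formula by an exact
computation. Quillen's argument subtracts a parametrix from $D^{-1}$ and evaluates a small time
limit of the heat kernel against it. Here there is no parametrix and no such limit, since the
one operator $P$ already gives the answer. The tools are classical: functions of the Laplacian
are localized by the wave equation as in Cheeger, Gromov and Taylor \cite{CGT}, rotation
invariant kernels go back to Selberg \cite{Se}, and the cancellation of local terms between two
flat bundles goes back to Ray and Singer \cite{RS}.

\section{The sections of the two torsors}

\subsection{The Quillen connection}\label{se2.1}

Give $X$ its hyperbolic metric, and $K_X^{1/2}$ the induced Hermitian metric. By \cite{NS},
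each $E\in\cM$ has a flat Hermitian metric, unique up to a constant factor; its Chern connection
is $\psi_U(E)$. Let $D_E$ be the Dolbeault operator of $E\otimes K_X^{1/2}$, and put
$\square_E=D_E^*D_E$.

The index of $D_E$ is zero, so $D_E$ is invertible for $E\in\cM^0$. The eigenvalues
$\lambda_1\leq\lambda_2\leq\cdots$ of $\square_E$ are then positive, and they grow linearly by
Weyl's law. The function $\zeta_E(s)=\sum_j\lambda_j^{-s}$, defined for ${\rm Re}\,s>1$,
continues meromorphically and is regular at $0$. One sets $\det\square_E=\exp(-\zeta_E'(0))$.

The bundle $\Theta$ is the determinant line bundle of the operators $D_E$. Let $\theta$ be its
canonical section. The Quillen metric \cite{Qu} is the $C^\infty$ Hermitian metric on $\Theta$
for which $\Vert\theta(E)\Vert^2=\det\square_E$ on $\cM^0$. In the frame $\theta$, its Chern
connection $\psi_Q$ has connection form $\partial\log\Vert\theta\Vert^2$, whereas $\tau$ has
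connection form zero. Thus
\begin{equation}\label{Q}
\psi_Q-\tau\,=\,\partial\log\det\square\qquad\text{on }\ \cM^0 .
\end{equation}

\begin{remark}
Nothing is lost by using the hyperbolic metric. By the anomaly formula
\cite[Theorem 1.23]{BGS}, a change of the metrics on $X$ and $K_X^{1/2}$ adds
$\int_X\eta\wedge{\rm ch}(E)$ to $\log\Vert\theta(E)\Vert^2$, where $\eta$ depends only on these
metrics and ${\rm ch}(E)$ is the Chern character form. As $E$ is flat, ${\rm ch}(E)=r$. So the
added term is a constant, and $\psi_Q$ does not change.
\end{remark}

As a $C^\infty$ manifold, $\cM$ is the space of irreducible flat unitary connections on a fixed
Hermitian bundle, modulo gauge transformations \cite{NS}, \cite{AB}. Every tangent vector at $E$
is therefore the velocity of a smooth path of such connections. The derivative of the Dolbeault
operator along the path is a $(0,1)$--form $a$ with values in $\End(E)$, and the tangent vector
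is the class of $a$ in $H^1(X,\,\End(E))$.

\subsection{The Szeg\H{o} kernel and the canonical connection}\label{se2.2}

We recall the definition of $\phi$ from \cite{BB}, \cite{BH2}. For $E\in\cM^0$, the bundle
$(E\otimes K_X^{1/2})\boxtimes(E^*\otimes K_X^{1/2})$ on $X\times X$ has no cohomology, by the
K\"unneth formula. It therefore has a unique meromorphic section $\beta_E$ that is holomorphic
off the diagonal and has a simple pole with residue ${\rm Id}_E$ along it. This is the
Szeg\H{o} kernel. The same argument, with direct images in place of cohomology groups, shows that
$\beta_E$ varies holomorphically in any holomorphic family of such pairs $(X,\,E)$.

Choose a local coordinate, a square root of its differential, and a flat unitary frame of $E$.
Then $\beta_E=S(z,w)\sqrt{dz}\sqrt{dw}$, where
\begin{equation}\label{S}
S(z,w)\,=\,\frac{I}{z-w}-b(w)+O(z-w)
\end{equation}
for a holomorphic matrix function $b$. By definition, $\phi(E)$ is the connection whose parallel
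transport from $w$ to $z$ is $(z-w)S(z,w)$ to first order in $z-w$. (A change of coordinate
multiplies $\sqrt{dz}\sqrt{dw}/(z-w)$ by $1+O((z-w)^2)$, so this is well defined.) In our frame
$\phi(E)=d+b(z)\,dz$ and $\psi_U(E)=d$, whence
\begin{equation}\label{b}
\phi(E)-\psi_U(E)\,=\,b(z)\,dz .
\end{equation}

Write $d^2w=d\overline{w}\wedge dw/(2\sqrt{-1})$ for the Lebesgue measure. Since $1/(\pi z)$ is a
fundamental solution of $\partial/\partial\overline{z}$, the integral kernel of $D_E^{-1}$ is
\begin{equation}\label{inv}
\frac{1}{\pi}\,S(z,w)\,d^2w .
\end{equation}

\section{An averaging operator}

Fix $\varepsilon>0$ smaller than the injectivity radius of $X$. Let $U$ be the disc with center
$0$ and hyperbolic radius $\varepsilon$ in the Poincar\'e disc. A \emph{normal chart} for $E$ at
$x\in X$ consists of a holomorphic isometry $z$ from the $\varepsilon$--ball around $x$ onto $U$,
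a choice of $\sqrt{dz}$, and a flat unitary frame of $E$ over the ball. In a normal chart,
sections of $E\otimes K_X^{1/2}$ become ${\mathbb C}^r$--valued functions on $U$, and $\square_E$
acts on each component by
$$
\square_0\,=\,-2\rho^{-1}\frac{\partial}{\partial z}\,\rho^{-1}
\frac{\partial}{\partial\overline{z}},\qquad \rho\,=\,\frac{2}{1-|z|^2}.
$$
This operator is the same for all $E$, all $x$ and all normal charts. Its principal symbol is
half that of the hyperbolic Laplacian, so its waves travel with speed less than one. We need
this standard fact in the following form (see \cite[Ch.~2]{Ta}, \cite{CGT}):
\begin{itemize}
\item[$(*)$] If a smooth function $W(\xi,z)$ on ${\mathbb R}\times U$ satisfies
$\partial_\xi^2W+\square_0W=0$, and $W=\partial_\xi W=0$ at $\xi=0$, then $W(\xi,0)=0$ for
$|\xi|<\varepsilon$.
\end{itemize}

Choose a real function $\chi\in C_c^\infty((-\varepsilon,\varepsilon))$ with $\int\chi=1$, and put
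$f(y)=\int\chi(\xi)\cos(\xi y)\,d\xi$. Then $f$ is a real Schwartz function with $f(0)=1$. For
$t>0$ define
\begin{equation}\label{P}
P_{E,t}\,=\,f\big(t\sqrt{\square_E}\big)\,=\,\int\chi(\xi)\cos\big(t\xi\sqrt{\square_E}\big)\,d\xi,
\qquad P_E\,=\,P_{E,1}.
\end{equation}
These operators are self-adjoint, and they have smooth kernels because $f$ decreases rapidly.

\begin{lemma}\label{lem1}
For each $0<t\leq 1$ there is a bounded, smooth, rotation invariant function $k_t$ on $U$, with
$\int_Uk_t\,d^2z=1$, such that
\begin{equation}\label{av}
(P_{E,t}u)(0)\,=\,\int_Uk_t(z)\,u(z)\,d^2z
\end{equation}
for every $E\in\cM$, every integrable section $u$ of $E\otimes K_X^{1/2}$, and every normal chart.
In particular, $\Tr P_{E,t}$ is independent of $E$ for $0<t\leq1$.
\end{lemma}

\begin{proof}
Let $u$ be smooth. In a normal chart, each component of $\cos(\xi\sqrt{\square_E})u$ solves the wave
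equation in $(*)$, with initial velocity zero and with the corresponding component of $u$ as
initial value. Apply $(*)$ to the difference of two such solutions, which may come from different
bundles, charts or components. It shows that for $|\xi|<\varepsilon$ the value at $z=0$ depends
on nothing but the initial function on $U$. Only these times occur in \eqref{P} when $t\leq 1$.
Hence each component of $(P_{E,t}u)(0)$ is obtained from the corresponding component of
$u\vert_U$ by one universal linear functional.

As $P_{E,t}$ has a smooth kernel, this functional is integration against a bounded smooth function
$k_t$, and \eqref{av} extends to integrable $u$. Rotating a normal chart gives another normal
chart, and multiplies $\sqrt{dz}$ by a constant. So $k_t$ is rotation invariant. Constants solve
the wave equation, so $\int_Uk_t\,d^2z=\int\chi=1$.

Finally, \eqref{av} says that the kernel of $P_{E,t}$ at any point $(x,x)$ is $k_t(0)\,I\,d^2z$ in a
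normal chart at $x$. The integral of its trace over $X$ does not depend on $E$.
\end{proof}

\begin{proposition}\label{prop1}
For $E\in\cM^0$ and any smooth $(0,1)$--form $a$ with values in $\End(E)$,
$$
\Tr(P_ED_E^{-1}a)\,=\,-\frac{1}{2\pi\sqrt{-1}}\int_X\tr\big(a\wedge(\phi(E)-\psi_U(E))\big).
$$
\end{proposition}

\begin{proof}
The operator $P_ED_E^{-1}$ is smoothing. By \eqref{inv}, its kernel is obtained by applying $P_E$ to
$\beta_E(\,\cdot\,,y)/\pi$; note that this section is integrable, and depends continuously on $y$
in the $L^1$ norm. Take a normal chart at $x$, and write $a=a_0\,d\overline{z}$. The function
$S(z,0)$ is holomorphic on $U\setminus\{0\}$, so its mean over any circle centered at $0$ is its
constant Laurent coefficient, which is $-b(0)$ by \eqref{S}. Lemma \ref{lem1} now shows that the
kernel of $P_ED_E^{-1}a$ at $(x,x)$ is
$$
\frac1\pi\Big(\int_Uk_1(z)\,S(z,0)\,d^2z\Big)a_0(0)\,d^2w\,=\,
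-\frac{1}{2\pi\sqrt{-1}}\,b(0)\,a_0(0)\,d\overline{w}\wedge dw .
$$
Take the trace, use \eqref{b}, and integrate over $x\in X$.
\end{proof}

\section{Equality of the two isomorphisms}

\subsection{Variation of the determinant}

\begin{proposition}\label{prop2}
Take a smooth path of flat unitary connections through $E\in\cM^0$, as in Section \ref{se2.1}, and
let $a$ be the derivative at $E$ of the Dolbeault operator. Then the derivative of
$\log\det\square$ at $E$ along the path is $2\,{\rm Re}\,\Tr(P_ED_E^{-1}a)$.
\end{proposition}

\begin{proof}
The function $M(s)=\int_0^\infty f(t)\,t^{2s-1}dt$ is holomorphic for ${\rm Re}\,s>0$, and
$M(s)=1/(2s)+O(1)$ as $s\to0$. Rescaling $t$ by $\sqrt{\lambda_j}$ and summing over $j$ gives
$$
M(s)\,\zeta_E(s)\,=\,\int_0^\infty\Tr(P_{E,t})\,t^{2s-1}\,dt,\qquad {\rm Re}\,s>1 .
$$
Subtract the same identity for a fixed $E'\in\cM^0$. By Lemma \ref{lem1} the contributions of
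$t\leq 1$ cancel exactly:
$$
M(s)\big(\zeta_E(s)-\zeta_{E'}(s)\big)\,=\,
\int_1^\infty\big(\Tr P_{E,t}-\Tr P_{E',t}\big)\,t^{2s-1}\,dt .
$$
Both traces decrease rapidly as $t\to\infty$, because the eigenvalues are positive. So the right
side is entire, and $\zeta_E'(0)-\zeta_{E'}'(0)$ is twice its value at $s=0$. In other words,
\begin{equation}\label{det}
\log\det\square_E\,=\,C+\Tr h(\square_E),\qquad
h(\lambda)\,=\,-2\int_{\sqrt\lambda}^\infty f(y)\,\frac{dy}{y},
\end{equation}
with $C$ independent of $E$.

The trace in \eqref{det} is an ordinary convergent one, and $h'(\lambda)=f(\sqrt\lambda)/\lambda$.
Drop the subscript $E$, and denote derivatives along the path by a dot. The usual rule for
differentiating a trace (see Remark \ref{rem1}) shows that the derivative of \eqref{det} is
$$
\Tr\big(h'(\square)\,\dot\square\big)\,=\,\Tr(P\,\square^{-1}D^*a)+\Tr(P\,\square^{-1}a^*D).
$$
The two terms are complex conjugate, because $P\,\square^{-1}$ is self-adjoint. The first one is
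$\Tr(PD^{-1}a)$, because $\square^{-1}D^*=D^{-1}$.
\end{proof}

\begin{remark}\label{rem1}
For completeness, here is a proof of the rule just used. On a surface the inclusion of the Sobolev
space $H^2$ in $L^2$ is Hilbert--Schmidt. So $\square^{-1}$ varies smoothly in the Hilbert--Schmidt
norm, and $T=\square^{-2}$ varies smoothly in the trace norm. Write $h(\lambda)=q(\lambda^{-2})$; then
$q\in C^1([0,\infty))$ and $q(0)=0$. For a polynomial $p$ with $p(0)=0$, the derivative of
$\Tr p(T)$ is $\Tr(p'(T)\dot T)$. Let $p\to q$ in the $C^1$ norm on a compact interval containing
the spectra of $T$ along a short piece of the path. Both expressions converge uniformly there, so
the derivative of $\Tr q(T)$ is $\Tr(q'(T)\dot T)$. Since
$\dot T=-\square^{-1}\dot\square\,\square^{-2}-\square^{-2}\dot\square\,\square^{-1}$, this equals
$\Tr(h'(\square)\dot\square)$ by cyclicity of the trace.
\end{remark}

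\subsection{Comparison of the isomorphisms}

We now prove Theorem \ref{thm0}, together with the assertion about $\kappa$ that precedes it.

\begin{theorem}\label{thm2}
Define $F$ and $G$ by \eqref{FG}, using any constant $\kappa\neq0$ in \eqref{pair}. The following
are equivalent:
\begin{enumerate}
\item $\kappa=(4\pi r\sqrt{-1})^{-1}$;
\item $G$ is the restriction of $F$ to $\cC\vert_{\cM^0}$;
\item $F$ is holomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop1}, $a\longmapsto\Tr(P_ED_E^{-1}a)$ defines a complex linear form on
$T_E\cM$. By Proposition \ref{prop2}, twice its real part is $d\log\det\square$. This form is
therefore $\partial\log\det\square$, which is $\psi_Q-\tau$ by \eqref{Q}. We have proved
\eqref{chain}. In terms of \eqref{pair} it reads
$$
\tau-\psi_Q\,=\,c\,(\phi-\psi_U),\qquad c\,=\,(2\pi\kappa\sqrt{-1})^{-1}.
$$
Since $F\circ\phi=\psi_Q+2r(\phi-\psi_U)$, we obtain
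\begin{equation}\label{diff}
F\circ\phi-\tau\,=\,(2r-c)(\phi-\psi_U)\qquad\text{on }\ \cM^0 .
\end{equation}

Assume (1), which says that $c=2r$. Then $F\circ\phi=\tau$, and so
$F(\phi(E)+v)=\tau(E)+2r\cdot v=G(\phi(E)+v)$ for all $E\in\cM^0$ and all $v$. This is (2).

Assume (2). The $C^\infty$ map $F$ then satisfies the Cauchy--Riemann equations on a dense open
set, hence everywhere. This is (3).

Assume (3). The left side of \eqref{diff} is then holomorphic, and so is $\phi$. But $\psi_U$ is not
holomorphic on $\cM^0$, because it pulls the holomorphic symplectic form of $\cC$ back to the
K\"ahler form of $\cM$, which has type $(1,1)$ \cite{AB}, \cite{Go}. Hence $c=2r$, which is (1).
\end{proof}

\begin{remark}
The maps $F$ and $G$ depend only on the product of $\kappa$ with the factor in \eqref{FG}. A reader
who prefers another $\kappa$ should replace $2r$ by $(2\pi\kappa\sqrt{-1})^{-1}$, and will get the same
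two maps. In a form free of this choice, $F$ sends $\psi_U(E)+v$ to $\psi_Q(E)$ plus the covector
$a\longmapsto\frac{1}{2\pi\sqrt{-1}}\int_X\tr(a\wedge v)$. After passing to the dual line bundle, this
is the correction to the Quillen connection that Hu \cite[(2.2)]{Hu} uses for arbitrary families of
flat bundles.
\end{remark}

\section{Varying the Riemann surface}

Consider a holomorphic family of compact Riemann surfaces of genus $g$, with a relative theta
characteristic, over a complex manifold $\mathcal T$. The spaces $\cC$ and $\Conn(\Theta)$ of the
fibers form two complex manifolds over $\mathcal T$. With $\kappa$ as in Theorem \ref{thm2}(1), the
maps $F$ of the fibers form a bijection $\widehat F$ between these manifolds. We recover
\cite[Proposition 5.1]{BH2}:

\begin{corollary}\label{cor1}
The map $\widehat F$ is holomorphic.
\end{corollary}

\begin{proof}
The unitary connection and the Quillen metric depend smoothly on the pair $(X,\,E)$ (see \cite{BGS}
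for the latter), so $\widehat F$ is $C^\infty$. Off the relative theta divisor, Theorem \ref{thm2}
shows that $\widehat F$ is given by $\phi+v\longmapsto\tau+2r\cdot v$. Both $\phi$ and $\tau$ are
holomorphic in $(X,\,E)$, because $\beta_E$ and $\theta$ are. Thus $\widehat F$ satisfies the
Cauchy--Riemann equations on a dense open set, and hence everywhere.
\end{proof}

\end{document}
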